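\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bl}{\mathbb{L}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\od}{\overline{\deg}}
\newcommand{\oc}{\overline{\chi}}
\numberwithin{equation}{section}

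\begin{document}
\title{Exact motivic classes of moduli spaces of 1-dimensional sheaves on rational surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}\textbf{Abstract.} Let $L$ be a $K_X$-negative line bundle on a rational surface $X$. We prove that the class of a fine projective moduli space of stable sheaves of rank 0 and determinant $L$ is a polynomial in the class of the affine line. The identity holds in the Grothendieck ring of varieties itself, with no error term, localization or completion. On del Pezzo surfaces it lifts $\chi$-independence from cohomology to this ring. We also prove the analogous theorem in positive rank.
\end{flushleft}

\section{Introduction.}
We work on a smooth complex projective rational surface $X$ with a polarization. Given a non trivial effective line bundle $L$ and an integer $\chi$, write $\mm^{ss}(L,\chi)$ for the stack of semistable sheaves of rank 0, determinant $L$ and Euler characteristic $\chi$. Write $M^{ss}(L,\chi)$ for its moduli scheme and $M(L,\chi)$ for the stable locus. Following Yuan \cite{y1}, call $L$ \emph{$K_X$-negative} if $K_X.L'<0$ whenever $L'\neq0$ and both $L'$ and $L-L'$ are effective. Let $\bl$ be the class of the affine line in the Grothendieck ring $K_0(\Var_\bc)$. A motivic measure is a ring homomorphism defined on $K_0(\Var_\bc)$.

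The main theorem of \cite[Section 5]{y1} concerns $K_X$-negative $L$ satisfying several further conditions. It says that the motivic measure of $M(L,\chi)$ agrees with that of $\bl^{L^2+1-2n}[Hilb^{[n]}(X)]$ up to terms of codimension at least $\min\{\rho_L,-\chi_0,\chi_0-K_X.L\}$. Here $\chi_0$ is a normalization of $\chi$, $n=\frac12L.(L+K_X)-\chi_0$, and $\rho_L$ bounds the codimension of the sheaves with non-integral support. On $\p^2$, where $M(dH,\chi)$ has dimension $d^2+1$, Yuan later reached codimension $d-1$ for all $d$ \cite{y2}, and codimension $d+1$ with a correction term for $\chi=-d-1$ \cite[Theorem 1.3]{y3}.

Much more is known about cohomology. For fine moduli spaces on del Pezzo surfaces it is algebraic \cite{mark}. The Betti numbers do not depend on $\chi$ when $L$ is ample \cite{ms,y2}, and on $\p^2$ Bousseau's algorithm \cite{bou} computes all of them. See \cite{pssz,gw,wy,zhao} for their stable values, further leading terms and divisibility. These results do not determine the class in $K_0(\Var_\bc)$. We determine it completely.

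\begin{thm}[Theorem \ref{main}]\label{in}
Let $X$ be a rational surface with any polarization.

(1) Assume that $L$ is $K_X$-negative, or that $-K_X$ is semiample and $K_X.L<0$. If $(L,\chi)$ is primitive in $\Pic(X)\oplus\bz$ and $M^{ss}(L,\chi)=M(L,\chi)$, then
\[[M(L,\chi)]=\sum_i b_{2i}(M(L,\chi))\,\bl^i\qquad\text{in }K_0(\Var_\bc).\]

(2) If $L$ is $K_X$-negative, then for every $\chi$ the class of $\mm^{ss}(L,\chi)$ in the Grothendieck ring of stacks lies in $\bz[\bl^{\pm1},(\bl^i-1)^{-1}:i\geq1]$.
\end{thm}

In the situation of (1), the error in the comparison with the Hilbert scheme is therefore a polynomial in $\bl$ whose coefficients are differences of Betti numbers (Corollary \ref{hilb}). On a del Pezzo surface with $L$ ample, the class does not depend on $\chi$ (Corollary \ref{chi}). For $\p^2$ this turns the congruence in \cite[Corollary 6.1]{y1} into an equality for all $\chi$ coprime to $d$. Some condition on $L$ is needed: on the blow-up of $\p^2$ at nine general points, $M(-K_X,1)$ is an elliptic curve.

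The proof passes through the following result in positive rank. For rank 1 it is due to G\"ottsche \cite{go}, who also gave applications to moduli of sheaves of higher rank.

\begin{thm}[Theorem \ref{pos}]\label{in2}
Let $H$ be an ample divisor on a rational surface with $K_X.H<0$. Let $v$ be a primitive class of positive rank such that every $H$-Gieseker semistable sheaf of class $v$ is stable. Then the moduli space $M_H(v)$ has class $\sum_i b_{2i}(M_H(v))\bl^i$ in $K_0(\Var_\bc)$.
\end{thm}

Harder--Narasimhan recursions, such as those of \cite{moz2}, compute classes of stacks. They give identities only after inverting $\bl$ and all $\bl^i-1$, and Theorem \ref{in}~(2) is of this kind. The localization loses information, since $\bl$ is a zero divisor \cite{bor}. By contrast, reducing Theorem \ref{in}~(1) modulo $\bl$ already gives stable rationality \cite{ll}. We do not prove that $M(L,\chi)$ has a paving by affine spaces. When strictly semistable sheaves exist, we treat the stack but not the moduli scheme.

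The method is to rigidify a semistable sheaf by a generating map from a fixed object. Such framed sheaves have no automorphisms, so their wall-crossing formulas have no denominators. We show that the property ``all framed moduli spaces have class in $\bz[\bl]$'' survives wall-crossing. A Fourier--Mukai transform on a rational elliptic surface then takes rank 0 to positive rank, and further wall-crossing reduces positive rank to Grassmannians and projective spaces. Finally the identity $[\p^{n}]-\bl[\p^{n-1}]=1$ removes the framing.

Several ingredients are borrowed. The variation of stability for pairs goes back to Thaddeus \cite{tha}. Our framed spaces are analogues of the smooth models of Engel and Reineke \cite{er}, whose wall-crossing was studied with Hall algebras by Mozgovoy \cite{moz1}. We change polarizations through the twisted stability of Matsuki and Wentworth \cite{mw}, and on a blow-up we cross the walls of Nakajima and Yoshioka \cite{ny}. Comparing rank 0 with positive rank on an elliptic surface goes back to Bridgeland \cite{bri} and Yoshioka \cite{yos}. Zhao \cite{zhao} recently combined this comparison with blow-ups to study the Poincar\'e polynomial of $M(L,1)$ on del Pezzo surfaces.

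Section 2 introduces the framed spaces, and Section 3 proves the wall-crossing statement. Section 4 treats positive rank. Section 5 treats rank 0 and contains the main theorem, and Section 6 specializes to $\p^2$. The appendix proves a finiteness lemma used in Section 4.

\section{Some stacks and framed sheaves.}

\emph{Notations.}

(1) $N(X)$ is the Grothendieck group of coherent sheaves on $X$, identified with $\bz\oplus\Pic(X)\oplus\bz$ by $(r,c_1,\chi)$. Its Euler form is $\chi(w,w')$, and $\Delta=c_1^2-2r\,\mathrm{ch}_2$. For a $\bq$-divisor $D$ put $\deg_D(w)=D.c_1(w)$ and $\chi_D=\chi+\deg_D$.

(2) $L'\leq L$ means that $L-L'$ is effective. We put $g_L=1+\frac12L.(L+K_X)$.

(3) $\kappa$ denotes a field containing $\bc$. An algebraic space of finite type over $\kappa$ is stratified by varieties, so it has a class in $K_0(\Var_\kappa)$. A morphism which is bijective on geometric points preserves this class.

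\begin{lemma}\label{fib}
Let $Z\ra B$ be a morphism of algebraic spaces of finite type over $\kappa$, and let $P\in\bz[t]$. If $[Z_b]=P(\bl)$ in $K_0(\Var_{\kappa(b)})$ for every point $b\in B$, closed or not, then $[Z]=P(\bl)[B]$.
\end{lemma}
\begin{proof}
We may assume that $B$ is an integral scheme. The identity at its generic point involves finitely many varieties, closed immersions and isomorphisms. These spread out over a dense open subset. Now use noetherian induction.
\end{proof}

\begin{defn}
A \textbf{weight} is a homomorphism $\theta:N(X)\ra\bq^m$, where $\bq^m$ is ordered lexicographically. A sheaf $E$ is \textbf{$\theta$-semistable} if $\theta(E)=0$ and $\theta(E')\leq0$ for all subsheaves $E'$. For a homomorphism $\eta:N(X)\ra\bq$, the \textbf{refinement} $\theta*\eta$ is obtained by appending $\eta$ as a last component.
\end{defn}

The category $\cp_\theta$ of $\theta$-semistable sheaves is closed under kernels, cokernels and extensions. A \emph{subobject} will mean a subobject in $\cp_\theta$, that is, a subsheaf on which $\theta$ vanishes. Write $w\preceq v$ if $w$ and $v-w$ are both classes of objects of $\cp_\theta$. Let $\cp_\theta(v)$ consist of the objects whose class is $\preceq v$. These are the subquotients of the objects of class $v$, and also their direct summands.

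\begin{defn}
The pair $(\theta,v)$ is \textbf{good} if the $\theta$-semistable sheaves of class $v$ form an open substack $\mm_\theta(v)$ of finite type of the stack of coherent sheaves, and $\Ext^2(E,E')=0$ for any two of them.
\end{defn}

Quot schemes are proper, so in any family the unstable locus is a countable union of closed sets. As $\bc$ is uncountable, the first condition holds as soon as the semistable sheaves of class $v$ over $\bc$ form a bounded constructible set.

Let $(\theta,v)$ be good. Then $\cp_\theta(v)$ is bounded, so only finitely many classes are $\preceq v$. For $w\preceq v$ the pair $(\theta,w)$ is good, as one sees by adding a fixed object of class $v-w$. If $\eta(v)=0$, then $(\theta*\eta,v)$ is good.

\begin{defn}
Let $(\theta,v)$ be good. A \textbf{framing} over $\kappa$ is an exact linear functor $\Phi$ which assigns to each flat family of objects of $\cp_\theta(v)$ over a $\kappa$-scheme $T$ a vector bundle on $T$. It must commute with base change, and its rank $\lambda_\Phi(w)$ must depend only on the class $w$.
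\end{defn}

Call $V\in D^b(X_\kappa)$ \emph{acyclic} if $\Hom(V,E[i])=0$ for all $i\neq0$ and all $E\in\cp_\theta(v)$ over $\overline\kappa$. Then $\Phi_V=\Hom(V,-)$ is a framing, by cohomology and base change.

For $s\in\Phi(E)$, exactness gives a smallest subobject $\langle s\rangle\subset E$ with $s\in\Phi(\langle s\rangle)$. We say that $s$ \emph{generates} if $\langle s\rangle=E$. This is an open condition. If $s$ generates, a morphism $g:E\ra E'$ with $\Phi(g)s=0$ is zero, so $(E,s)$ has no non trivial automorphism. Hence for $w\preceq v$ the generating pairs of class $w$ form an algebraic space $\Fr_\theta(\Phi,w)$ of finite type. For $\Phi=\Phi_V$ we write $\Fr_\theta(V,w)$.

Dually, $W\in D^b(X_\kappa)$ is \emph{coacyclic} if $\Hom(E,W[i])=0$ for all $i\neq0$ and all $E\in\cp_\theta(v)$ over $\overline\kappa$. Then $\Fr^*_\theta(W,w)$ parametrizes the maps $E\ra W$ which are nonzero on every nonzero subobject of $E$.

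\begin{defn}
A pair $(\theta,v)$ is \textbf{Tate} if it is good and the classes $[\Fr_\theta(V,v)]$ and $[\Fr^*_\theta(W,v)]$ lie in $\bz[\bl]\subset K_0(\Var_\bc)$ for all acyclic $V$ and coacyclic $W$ in $D^b(X)$. In particular a pair with no semistable sheaves is Tate.
\end{defn}

By Hille and Perling \cite{hp}, every rational surface has a tilting bundle $G$. Thus $\Lambda=\mathrm{End}(G)$ has finite global dimension, and $R\Hom(G,-)$ identifies $D^b(X_\kappa)$ with the bounded derived category of finite dimensional $\Lambda_\kappa$-modules. Let $\add G$ be the set of direct sums of summands of $G$. Every object of $D^b(X_\kappa)$ is represented by a bounded complex with terms $U_\kappa$, $U\in\add G$. The distinct indecomposable summands of $G$ give a basis of $N(X)$. Given a good pair, we always twist $G$ so that it is acyclic.

\begin{rem}\label{dual}
Under $R\Hom(G,-)$ the objects of $\cp_\theta(v)$ become $\Lambda$-modules, with the same exact sequences and Ext groups. For $U\in\add G$, the objects $U$ and $U\otimes K_X[2]$ become the projective and the injective modules. The proofs of Lemma \ref{sum}, Proposition \ref{res} and Proposition \ref{wc} can be read in the category of $\Lambda$-modules. Applied to the dual modules over $\Lambda^{op}$, they give the same statements with $\Fr$ and $\Fr^*$ exchanged. We write out one side only.
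\end{rem}

\begin{lemma}\label{sum}
Let $0\ra\Phi'\ra\Phi\ra\Phi''\ra0$ be an exact sequence of framings. For $w\preceq v$,
\begin{equation}\label{add}
[\Fr_\theta(\Phi,w)]=\sum_{\substack{w_1\preceq w\\ w_2=w-w_1}}\bl^{\lambda_{\Phi'}(w_1)-\chi(w_2,w_1)}\,[\Fr_\theta(\Phi'',w_1)]\,[\Fr_\theta(\Phi',w_2)].
\end{equation}
If an exponent is negative, one of the two spaces is empty and the term is omitted.
\end{lemma}
\begin{proof}
Let $s\in\Phi(E)$ generate, and let $s''$ be its image in $\Phi''(E)$. Put $E_1=\langle s''\rangle$ and $E_2=E/E_1$. The image $s'$ of $s$ in $\Phi(E_2)$ lies in $\Phi'(E_2)$ and generates $E_2$. The triples $(E,s,E_1)$ with $E_1$ of class $w_1$ form a locally closed subspace $Z_{w_1}$ of a relative Quot scheme. The union of the $Z_{w_1}$ maps bijectively to $\Fr_\theta(\Phi,w)$.

Consider the fiber of $Z_{w_1}$ over a point $((E_1,s''),(E_2,s'))$. For any extension $E$ of $E_2$ by $E_1$, the map
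\[\Phi(E)\ra\Phi''(E)\times_{\Phi''(E_2)}\Phi(E_2)\]
is onto, with kernel $\Phi'(E_1)$. Every $s$ lying over $(s'',s')$ generates, because $\langle s\rangle$ contains $E_1$ and maps onto $E_2$. The automorphism $1+g$ of the extension, where $g\in\Hom(E_2,E_1)$, translates $s$ by $\Phi'(g)s'$, and $g\mapsto\Phi'(g)s'$ is injective. So the fiber is a torsor under the vector space $\Phi'(E_1)/\Hom(E_2,E_1)$ over the affine space $\Ext^1(E_2,E_1)$. As $\Ext^2(E_2,E_1)=0$, it is an affine space of the stated dimension. Apply Lemma \ref{fib}.
\end{proof}

\begin{prop}\label{res}
Let $(\theta,v)$ be good. Assume $[\Fr_\theta(U,w)]\in\bz[\bl]$ for all $U\in\add G$ and all $w\preceq v$. Then for every $\kappa$ and every acyclic $V\in D^b(X_\kappa)$ we have $[\Fr_\theta(V,v)]=P(\bl)$ in $K_0(\Var_\kappa)$, where $P\in\bz[t]$ depends on $V$ only through its class in $N(X)$.
\end{prop}
\begin{proof}
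Write $\Phi\sim\Psi$ if $\lambda_\Phi=\lambda_\Psi$ and $[\Fr_\theta(\Phi,w)]=[\Fr_\theta(\Psi,w)]$ for all $w\preceq v$. By (\ref{add}), this relation is compatible with direct sums, and $\Phi\sim\Phi'\oplus\Phi''$ for every exact sequence. The term $w_1=0$ in (\ref{add}) is $[\Fr_\theta(\Phi',w)]$, with coefficient 1. Hence (\ref{add}) can be solved recursively for these classes without dividing. In particular direct summands can be cancelled in $\sim$.

Represent $V$ by a bounded complex $U^\bullet$ with terms in $\add G$. Then $\Hom(U^\bullet,-)$ is a complex of framings whose only cohomology is $\Phi_V$, in degree 0. Its cycles and boundaries are framings, by induction from the two ends. Splitting it into short exact sequences gives $\Phi_V\oplus\Phi_{U^{odd}}\sim\Phi_{U^{even}}$. Cancelling common summands, we get
\[\Phi_V\oplus\Phi_{U^-}\sim\Phi_{U^+},\]
where $U^\pm\in\add G$ are determined by the class of $V$. Now solve (\ref{add}) with $\Phi'=\Phi_V$ and $\Phi''=\Phi_{U^-}$.
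\end{proof}

Call a pair $(\theta',v')$ on a rational surface $Y$ \emph{equivalent} to $(\theta,v)$ if some fully faithful Fourier--Mukai functor $\Psi:D^b(Y)\ra D^b(X)$ identifies the semistable sheaves of classes $v'$ and $v$, and also identifies their subobjects. Often $\Psi$ is the identity or a twist by a line bundle.

\begin{lemma}\label{equiv}
If one of two equivalent pairs is good, or Tate, so is the other.
\end{lemma}
\begin{proof}
The functor $\Psi$ and its left and right adjoints $\Psi_l,\Psi_r$ act on families, and $\Psi$ preserves Ext groups. This gives the claim for good pairs. The identities $\Hom(V,\Psi E)=\Hom(\Psi_lV,E)$ and $\Hom(V',E)=\Hom(\Psi V',\Psi E)$ identify every space $\Fr$ on one side with such a space on the other. For $\Fr^*$ use $\Psi_r$.
\end{proof}

\begin{lemma}\label{base}
The pair $(\theta,v)$ is Tate in the following cases.

(1) The only semistable sheaf of class $v$ is $S^{\oplus m}$, where $R\Hom(S,S)=\bc$.

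(2) There are a $\p^1$-bundle $\phi:X\ra\p^1$ and a line bundle $A$ such that the semistable sheaves of class $v$ are the sheaves $A\otimes\phi^*\tau$ with $\tau$ of length $m$.
\end{lemma}
\begin{proof}
Both pairs are good, and we may assume $m>0$. Every object of $\cp_\theta(v)$ is a summand of one of class $v$, so it has the same form with a smaller or equal $m$. In (1) the framed spaces are therefore Grassmannians.

In (2), $R\Hom(V,A\otimes\phi^*\tau)=R\Gamma(B\otimes^L\tau)$ with $B=R\phi_*(V^\vee\otimes A)$. Acyclicity says that $B$ is a vector bundle, hence a sum of line bundles. By Lemma \ref{sum} it suffices to treat one line bundle. The framed space of length $j$ is then $Hilb^{[j]}(\p^1)=\p^j$. For $\Fr^*$ apply the duality $\tau\mapsto\mathcal{E}xt^1(\tau,\mo_{\p^1})$.
\end{proof}

\section{Wall-crossing without denominators.}

\begin{prop}\label{wc}
Let $(\theta,v)$ be good and let $\eta(v)=0$. Assume that $(\theta,w)$ is Tate for all $w\prec v$. Then $(\theta,v)$ is Tate if and only if $(\theta*\eta,v)$ is Tate.
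\end{prop}
\begin{proof}
The function $\ell=\chi(G,-)$ is positive on nonzero objects of $\cp_\theta(v)$. These objects have Harder--Narasimhan filtrations for the slope $\mu=\eta/\ell$. The $\mu$-semistable objects of slope $t\in\bq$ are those which are semistable for $\theta_t=\theta*(\eta-t\ell)$.

Fix $V\in\add G$, and consider pairs $(E,s:V\ra E)$ with $E\in\cp_\theta$ of class $w\preceq v$. Call a quotient of $E$ in $\cp_\theta$ \emph{null} if $s$ becomes zero in it. Define three spaces of pairs by the following open conditions.
\[\begin{array}{c|c|c}
&\text{nonzero subobjects}&\text{nonzero null quotients}\\ \hline
S_t^\circ(w)&\mu<t&\mu>t\\
S_t^+(w)&\mu\leq t&\mu>t\\
S_t^-(w)&\mu<t&\mu\geq t
\end{array}\]
The image of an endomorphism killing $s$ is both a subobject and a null quotient, so it is zero. Hence these are algebraic spaces of finite type. For $w=0$ they are points.

Write $\equiv$ for equality modulo the additive subgroup $\bz[\bl]$. We prove the following for $0\neq w\preceq v$ and all $V$, by induction on $w$ and together with the dual statement of Remark \ref{dual}.

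\smallskip
$(*)$ We have $[\Fr_\theta(V,w)]\equiv[\Fr_{\theta_{\mu(w)}}(V,w)]$, and each of $[S_t^\circ(w)]$, $[S_t^\pm(w)]$ is congruent to this class or to 0.
\smallskip

For $0\neq w'\prec w$ the pair $(\theta,w')$ is Tate. So by induction all classes occurring in $(*)$ and its dual for $w'$ lie in $\bz[\bl]$. Thus Proposition \ref{res} and its dual apply to $(\theta_{\mu(w')},w')$.

\emph{Step 1: the space $S_t^+(w)$.} Given $(E,s)\in S_t^+(w)$, let $T\subset E$ be the Harder--Narasimhan piece of slope $t$, possibly zero. Then $E_0=E/T$, with the induced map $s_0$, lies in $S_t^\circ(w-w')$, where $w'$ is the class of $T$.

Conversely, fix a point $(E_0,s_0)$ of $S_t^\circ(w-w')$, with residue field $\kappa$. Let $V_0=[V\ra E_0]\in D^b(X_\kappa)$, with $V$ in degree 0. For $T\in\cp_{\theta_t}(w')$ the map $\Hom(E_0,T)\ra\Hom(V,T)$ is injective, since a nonzero element of the kernel would have an image of slope both $>t$ and $\leq t$. Since also $\Ext^2(E_0,T)=0$, the long exact sequence shows that $V_0$ is acyclic for $(\theta_t,w')$.

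An element $\varepsilon\in\Hom(V_0,T)$ is the same as an isomorphism class of extensions $0\ra T\ra E\ra E_0\ra0$ with a lift $s$ of $s_0$. All nonzero subobjects of such an $E$ have slope $\leq t$. So $(E,s)$ fails to lie in $S_t^+(w)$ exactly when it has a $\mu$-stable null quotient $Q$ of slope $\leq t$. The map $T\ra Q$ is then nonzero, as $(E_0,s_0)\in S_t^\circ$. Hence $\mu(Q)=t$, the map $T\ra Q$ is onto, and $\varepsilon$ becomes zero in $\Hom(V_0,Q)$. Conversely, a nonzero quotient of $T$ in $\cp_{\theta_t}$ which kills $\varepsilon$ is a null quotient of $E$ of slope $t$. Therefore $(E,s)\in S_t^+(w)$ if and only if $\varepsilon$ generates $T$ in $\cp_{\theta_t}$.

Stratify $S_t^+(w)$ by $w'$, as in Lemma \ref{sum}. We have shown that the stratum of $w'$ has fibers $\Fr_{\theta_t}(V_0,w')$ over $S_t^\circ(w-w')$. The class of $V_0$ in $N(X)$ is constant. For $w'\neq0,w$, Proposition \ref{res} and Lemma \ref{fib} show that this stratum has class in $\bz[\bl]$. Hence
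\begin{equation}\label{plus}
[S_t^+(w)]\equiv[S_t^\circ(w)]+[\Fr_{\theta_t}(V,w)],
\end{equation}
where the last space is empty unless $t=\mu(w)$.

\emph{Step 2: the space $S_t^-(w)$.} Given $(E,s)\in S_t^-(w)$, let $T$ be the Harder--Narasimhan quotient of slope $t$ of $E/\langle s\rangle$, possibly zero, and let $w'$ be its class. Put $E_0=\ker(E\ra T)$. Then $(E_0,s)\in S_t^\circ(w-w')$.

Conversely, fix such an $(E_0,s)$. For $T\in\cp_{\theta_t}(w')$ we have $\Hom(T,E_0)=\Ext^2(T,E_0)=0$, so $E_0[1]$ is coacyclic. Let $E$ be the extension given by $\varepsilon\in\Ext^1(T,E_0)$. Its nonzero null quotients have slope $\geq t$. A $\mu$-stable subobject of $E$ of slope $\geq t$ must map non trivially to $T$, so it has slope $t$ and embeds in $T$. Such a subobject exists exactly when $\varepsilon$ vanishes on a nonzero subobject of $T$ in $\cp_{\theta_t}$. So the stratum of $w'$ has fibers $\Fr^*_{\theta_t}(E_0[1],w')$. For $w'=w$ it is empty, as $E_0=0$. Hence
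\begin{equation}\label{minus}
[S_t^-(w)]\equiv[S_t^\circ(w)].
\end{equation}

\emph{Step 3.} Only finitely many slopes occur in $\cp_\theta(v)$. If $t<t'$ and none of them lies strictly between $t$ and $t'$, then $S_t^+(w)=S_{t'}^-(w)$. For $t\ll0$ the three spaces are empty, and for $t\gg0$ they equal $\Fr_\theta(V,w)$. So (\ref{plus}) and (\ref{minus}) give $(*)$.

Finally take $w=v$, so that $\theta_{\mu(v)}=\theta*\eta$. For both weights all smaller classes are Tate. By Proposition \ref{res} and its dual, the Tate property of $v$ can then be tested on $U$ and $U\otimes K_X[2]$ with $U\in\add G$. So $(*)$ and its dual prove the proposition.
\end{proof}

\begin{prop}\label{unfr}
Assume that $(\theta,w)$ is Tate for all $w\preceq v$.

(1) $[\mm_\theta(v)]\in\bz[\bl^{\pm1},(\bl^i-1)^{-1}:i\geq1]$.

(2) Assume that $v$ is primitive, that $\theta$-semistability is Gieseker semistability with the same subobjects, and that all semistable sheaves of class $v$ are stable. Then their moduli space $M$ satisfies $[M]=\sum_ib_{2i}(M)\bl^i$ in $K_0(\Var_\bc)$.
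\end{prop}
\begin{proof}
(1) Stratify the stack of all pairs $(E,s:G\ra E)$ by the class $w$ of $\langle s\rangle$. Over $\Fr_\theta(G,w)\times\mm_\theta(v-w)$ the stratum is a vector bundle stack with fibers $[\Ext^1/\Hom]$. Hence
\[(\bl^{\chi(G,v)}-1)[\mm_\theta(v)]=\sum_{0\neq w\preceq v}\bl^{-\chi(v-w,w)}[\Fr_\theta(G,w)][\mm_\theta(v-w)],\]
and we conclude by induction.

(2) Assume $M\neq\emptyset$. The lattice $\Pic(X)$ is unimodular, so the Euler form is unimodular and $\chi(u,v)=1$ for some $u\in N(X)$. Write $u$ as the difference of the classes of $U^+,U^-\in\add G$, and put $n=\chi(U^-,v)$. The existence of $u$ gives a universal sheaf on $X\times M$ \cite[Theorem 4.6.5]{hl}. Every nonzero map to a stable sheaf generates it. So $\Fr_\theta(U^+,v)$ and $\Fr_\theta(U^-,v)$ are Zariski locally trivial bundles over $M$, with fibers $\p^n$ and $\p^{n-1}$. Therefore
\[[M]=[\Fr_\theta(U^+,v)]-\bl\,[\Fr_\theta(U^-,v)]\in\bz[\bl].\]
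As $M$ is smooth and projective, the virtual Poincar\'e polynomial identifies the coefficients with its Betti numbers.
\end{proof}

\section{Sheaves of positive rank.}
In this section $v$ has rank $r>0$. For a homomorphism $\alpha:N(X)\ra\bq$ put $\overline\alpha(w)=\alpha(w)-\alpha(v)r(w)/r$. For $\bq$-divisors $H$ and $D$ define
\[\gamma(H,D)=(\od_H,\ \oc+\od_D).\]
This weight does not change if $v$ is replaced by a class $w\preceq v$ of positive rank. For $H$ ample, its semistable sheaves are the $D$-twisted $H$-Gieseker semistable torsion free sheaves. Call $H$ \emph{admissible} if it is ample and $K_X.H<0$. The admissible divisors form a non-empty convex cone.

\begin{flushleft}\textbf{$\dagger$ Change of polarization.}\end{flushleft}

\begin{lemma}\label{walls}
Let $H_0\neq0$ be nef, let $H_1$ be ample, and put $H_t=(1-t)H_0+tH_1$. One can cut $[0,1]$ at finitely many rational points so that the following holds. If $t$ is a rational interior point of a piece and $s$ is an end point of that piece, then $\od_{H_t}$ and $(\od_{H_s},\od_{H_t})$ have the same torsion free semistable sheaves of class $v$, with the same subobjects. In particular $\gamma(H_t,0)$ and $(\od_{H_s},\od_{H_t},\oc)$ are equivalent for $v$.
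\end{lemma}
\begin{proof}
Let $E$ of class $v$ be slope semistable for an ample $H$, and let $E'\subset E$ have the same slope. By \cite[Theorem 4.C.3]{hl}, $\xi=rc_1(E')-r(E')c_1(E)$ satisfies $\xi.H=0$ and $0\leq-\xi^2\leq r^2\Delta(v)/4$. The hyperplanes $\xi^\perp$ with this bound are locally finite in the ample cone \cite[Lemma 4.C.2]{hl}.

The points where the segment crosses them cannot accumulate at $H_0$. Indeed, take $H_0,H_1$ integral and $H=H_0+\epsilon H_1$, and suppose $\xi.H=0\neq\xi.H_0$. The Cauchy--Schwarz inequality on the negative definite space $H^\perp$ gives
\[1\leq(\xi.H_0)^2\leq-\xi^2\cdot\frac{(H_0.H)^2-H_0^2H^2}{H^2}\leq-\xi^2\cdot\frac{\epsilon\,H_0.H_1}{2}.\]
So there are finitely many crossings, and we cut at them.

Let $I$ be the interior of a piece. For a torsion free $E$ of class $v$, slope semistability on $I$ is given by a locally finite set of linear inequalities, by Grothendieck's lemma \cite[Lemma 1.7.9]{hl}. A boundary point in $I$ would be a crossing. So $E$ is slope semistable on all of $I$ or nowhere on $I$. In the first case each function $t\mapsto\od_{H_t}(E')$ is $\leq0$ on the closed piece, and it vanishes identically if it vanishes at an interior point. This gives one implication and the claim on subobjects. Conversely, let $E$ be $(\od_{H_s},\od_{H_t})$-semistable. On subsheaves of $E$ the first component takes discrete values and the second is bounded above. So $E$ is slope semistable at the points of $I$ near $s$, hence on $I$.
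\end{proof}

We say that $X$ has \emph{property} (T) if $(\gamma(H,D),v)$ is Tate for all admissible $H$, all $D$ and all $v$ of positive rank.

\begin{lemma}\label{one}
Suppose that for each $v$ of positive rank, $(\gamma(H,D),v)$ is Tate for some admissible $H$ and some $D$. Then $X$ has property (T).
\end{lemma}
\begin{proof}
Use induction on the rank. Fix an admissible $H$. The slope semistable sheaves of class $v$ form a bounded open family \cite[Theorem 3.3.7]{hl}. Any two of them satisfy $\Ext^2(E,E')=\Hom(E',E\otimes K_X)^\vee=0$. By Grothendieck's lemma, their saturated subsheaves of the same slope have classes in a finite set $\Sigma$. The $\gamma(H,D)$-semistable sheaves and their subobjects are determined by the signs of $\oc+\od_D$ on $\Sigma$. So all these pairs are good.

On a segment of divisors $D$ the signs change at finitely many rational points. Moreover $\gamma(H,D+\epsilon D')$ is equivalent to $\gamma(H,D)*\od_{D'}$ for small $\epsilon>0$. All classes $w\prec v$ have smaller rank. By Proposition \ref{wc}, the Tate property for $v$ is therefore independent of $D$.

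Now join two admissible divisors by a segment. In the notation of Lemma \ref{walls}, $\gamma(H_t,0)$ is equivalent to $(\od_{H_s},\od_{H_t},\oc)$. By the finiteness of $\Sigma$ for $H_s$, this is equivalent to $\gamma(H_s,nH_t)$ for $n\gg0$. So the Tate property is independent of $H$ too.
\end{proof}

\begin{flushleft}\textbf{$\dagger$ Extremal contractions.}\end{flushleft}

Let $\phi:X\ra Y$ be one of the following.

(B) The blow-up of a point $y$ of a rational surface $Y$, with exceptional curve $C$.

(R) A $\p^1$-bundle over $Y=\p^1$. Here $C$ denotes any fiber.

\noindent Put $e(w)=c_1(w).C$. A stable 1-dimensional sheaf supported on contracted curves is simple. So it is supported on a scheme-theoretic fiber of $\phi$, and is some $\mo_C(j)$. By Orlov's decompositions \cite{orl}, an object $E$ lies in $L\phi^*D^b(Y)$ if and only if $R\Hom(E,\mo_C(-1))=0$ for all $C$.

\begin{lemma}\label{orth}
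Let $\theta$ be a weight with $\theta(\mo_x)>0$ and $\theta(\mo_C(j))<0<\theta(\mo_C(j+1))$. If $E$ is $\theta$-semistable, then $e(E)\geq(j+1)r(E)$. If equality holds, then $R\Hom(E,\mo_C(j))=0$ for all $C$.
\end{lemma}
\begin{proof}
Nonzero subsheaves of $\mo_C(j)$ have negative weight, and nonzero quotients of $\mo_C(j)\otimes K_X^{-1}$ have positive weight. Hence $\Hom(E,\mo_C(j))=0$, and $\Ext^2(E,\mo_C(j))=0$ by Serre duality. Now use $\chi(E,\mo_C(j))=(j+1)r(E)-e(E)$.
\end{proof}

Special cases of the next lemma appear in \cite{ny}, \cite{cgkt} and \cite[Lemma 3.1]{zhao}.

\begin{lemma}\label{pull}
In case (B), let $\theta$ be a weight on $Y$ with $\theta(\mo_y)>0$, and let $0<a<1$ be rational. Put $\widetilde\theta(w)=\theta(R\phi_*w)+a\,e(w)\,\theta(\mo_y)$. Then for every $v'\in N(Y)$, of any rank, $L\phi^*$ makes $(\theta,v')$ equivalent to $(\widetilde\theta,L\phi^*v')$.
\end{lemma}
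\begin{proof}
We have $R\phi_*(w(C))=R\phi_*w+e(w)\mo_y$ in $N(Y)$, so
\begin{equation}\label{conv}
\widetilde\theta(w)=(1-a)\,\theta(R\phi_*w)+a\,\theta(R\phi_*(w(C))).
\end{equation}
A sheaf $F$ on $Y$ without 0-dimensional subsheaves has a locally free resolution of length one. Hence $L\phi^*F=\phi^*F$, and $R\phi_*\phi^*F=R\phi_*(\phi^*F(C))=F$.

Let $F$ be $\theta$-semistable and let $E'\subset\phi^*F$. Then $\phi_*E'$ and $\phi_*(E'(C))$ are subsheaves of $F$, and the sheaves $R^1\phi_*$ have finite length. So both terms of (\ref{conv}) are $\leq0$ on $E'$, and $\phi^*F$ is semistable. If $\widetilde\theta(E')=0$, both terms vanish, so $e(E')=0$.

Conversely let $E$ be $\widetilde\theta$-semistable with $e(E)=0$. Lemma \ref{orth} with $j=-1$ gives $E=L\phi^*F$, where $F=R\phi_*E$. Then $\phi^*R^1\phi_*E=\mathcal{H}^1(E)=0$, so $F$ is a sheaf. It has no 0-dimensional subsheaf, because $\Hom(\phi^*\mo_z,E)=0$ for all $z\in Y$. If $F''$ is a quotient of $F$ without 0-dimensional subsheaves, then $\phi^*F''$ is a quotient of $E$, so $\theta(F'')=\widetilde\theta(\phi^*F'')\geq0$. Such quotients suffice to test semistability, so $F$ is semistable.

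This applies in particular to every subobject of $\phi^*F$. In the other direction, $\phi^*$ is exact on $\cp_\theta$. So subobjects correspond.
\end{proof}

In case (B) let $H_0=\phi^*H_Y$ with $H_Y$ integral and admissible, and let $A=nH_0-C$ be ample. In case (R) let $H_0=C$, and let $A$ be an integral ample divisor with $A.C=1$. In both cases $K_X.H_0<0$ and $A.C=1$. For $u\in\bq$ put
\[\theta^u=\gamma(H_0,uA),\qquad\text{so that}\quad\theta^u(\mo_C(j))=(0,\ j+1+u).\]
Nonzero torsion objects of $\cp_{\theta^u}$ exist only for $u\in\bz$. They are the iterated extensions of sheaves $\mo_C(-u-1)$, so their classes are Tate by Lemma \ref{base}.

For $r(w)>0$ put $\delta(w)=\Delta(w)+e(w)(e(w)+r(w)-1)$. In case (R) we use this only when $e(w)=0$. Subtracting the class of $\mo_C(j)$ from $w$ changes $\delta$ by $2r(w)(j+1)-1$ in case (B), and by $2r(w)j$ in case (R). Hence
\begin{equation}\label{drop}
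\delta(w-\mo_C(j))<\delta(w)\qquad\text{for }j\leq-1.
\end{equation}

\begin{lemma}\label{fin}
Let $v$ have rank $r>0$, with $e(v)=0$ in case (R). Let $u$ range over the rational numbers $\geq-\frac12$.

(1) Each pair $(\theta^u,v)$ is good. If $\mm_{\theta^u}(v)\neq\emptyset$, then $\delta(v)\geq-r^2$.

(2) There is a finite set of values of $u$ such that the pairs $(\theta^u,v)$ are equivalent on each complementary interval.

(3) For $u$ slightly above (below, resp.) a given $u_0\geq-\frac12$, the weight $\theta^u$ is equivalent for $v$ to $\theta^{u_0}*\od_A$ ($\theta^{u_0}*(-\od_A)$, resp.). For $u\gg0$ it is equivalent to $(\od_{H_0},\od_A,\oc)$.
\end{lemma}
\begin{proof}See the appendix.\end{proof}

\begin{prop}\label{contr}
In case (R), $X$ has property (T). In case (B), $X$ has property (T) if and only if $Y$ has.
\end{prop}
\begin{proof}
In case (B) assume that one of $X$, $Y$ has property (T). We claim that $(\theta^u,v)$ is Tate for all $v$ of positive rank and all $u\in\bq\setminus\bz$.

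A sheaf $E$ is $\theta^u$-semistable if and only if $E(A)$ is $\theta^{u-1}$-semistable. So we may normalize $v$ by $-r<e(v)\leq0$. This does not increase $\delta(v)$, because $\Delta$ is invariant under twists and $e(e+r-1)\leq0$ exactly in this range. In case (R) a semistable sheaf is semistable on the generic fiber, so we may assume $e(v)=0$.

First let $u<0$. Apply Lemma \ref{orth} with $j+1=\lfloor-u\rfloor$. There are no semistable sheaves unless $-1<u<0$ and $e(v)=0$. In that situation, in case (B), the pair is equivalent to $(\gamma(H_Y,0),R\phi_*v)$ by Lemma \ref{pull} with $a=-u$. In case (R) a semistable sheaf is a pull-back $\phi^*B$. Semistability forces $B$ to be a semistable vector bundle on $\p^1$, so Lemma \ref{base}~(1) applies. It therefore suffices to treat $u\geq-\frac12$.

We use induction on $r$, and for fixed $r$ on $\delta(v)$, which is allowed by Lemma \ref{fin}~(1). Fix any rational $u_0\geq-\frac12$. We check by induction along $\prec$ that $(\theta^{u_0},w)$ is Tate for all $w\prec v$. This is known if $r(w)=0$. Otherwise either $r(w)<r$, or $v-w$ is a positive multiple of the class of $\mo_C(-u_0-1)$ with $u_0\in\bz_{\geq0}$. In the second case $\delta(w)<\delta(v)$ by (\ref{drop}). In both cases the claim holds for $w$, in particular for $u$ slightly above $u_0$. Lemma \ref{fin}~(3) and Proposition \ref{wc} then show that $(\theta^{u_0},w)$ is Tate.

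So Proposition \ref{wc} applies to $v$ at every $u_0$. By Lemma \ref{fin}, the Tate property of $(\theta^u,v)$ is independent of $u\geq-\frac12$. For $u\gg0$ the weight is equivalent to $\gamma(H_0+\epsilon A,0)$ by Lemma \ref{walls}, and $H_0+\epsilon A$ is admissible for small $\epsilon>0$. So the pair is Tate for $u\gg0$ if $X$ has (T). It is Tate at $u=-\frac12$ in case (R), and in case (B) if $Y$ has (T). This proves the claim.

Thus for each normalized $v$ the pairs at both ends are Tate. In case (R) with $e(v)\neq0$, there are no $\gamma(H_0+\epsilon A,0)$-semistable sheaves, by Lemma \ref{walls}. Now Lemma \ref{one} gives (T) for $X$, and in case (B) for $Y$.
\end{proof}

\begin{thm}\label{pos}
Every rational surface has property (T). In particular Theorem \ref{in2} holds.
\end{thm}
\begin{proof}
Every rational surface is joined to $\p^1\times\p^1$ by blow-ups and blow-downs. Apply Proposition \ref{contr} and then Proposition \ref{unfr}~(2).
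\end{proof}

\section{Sheaves of rank 0 and the main theorem.}
Now let $v=(0,L,\chi)$. For a $\bq$-divisor $D$ with $D.L=-\chi$ put $\sigma(D)=(r,\chi_D)$. Semistability for a polarization $H$ is $\sigma(D)$-semistability with $D=-\frac{\chi}{H.L}H$. Conversely, $F$ is $\sigma(D)$-semistable if and only if $F(B)$ is $\sigma(D-B)$-semistable. So after a twist $-D$ is ample, and we have ordinary semistability for the polarization $-D$. Hence $\mm_{\sigma(D)}(v)$ is always open and of finite type.

A subsheaf of a sheaf of class $v$ has $0\leq c_1\leq L$, which leaves finitely many values of $c_1$. So along a segment of divisors $D$ the pair changes only at finitely many rational points. For the same reason, if $D'.L=0$, then $\sigma(D+\epsilon D')$ is equivalent to $\sigma(D)*\deg_{D'}$ for small $\epsilon>0$. We consider the condition
\begin{equation}\label{hor}
K_X.c_1(w)<0\qquad\text{for all }0\neq w\preceq v.
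\end{equation}

\begin{lemma}\label{good}
The pair $(\sigma(D),v)$ is good if $L$ is $K_X$-negative. It is also good if $-K_X$ is nef and (\ref{hor}) holds.
\end{lemma}
\begin{proof}
Let $F,F'$ be semistable of class $v$, and let $T\neq0$ be the image of a map $F\ra F'\otimes K_X$. Then $0\leq\chi_D(T)\leq K_X.c_1(T)$ and $0<c_1(T)\leq L$. This is impossible if $L$ is $K_X$-negative. If $-K_X$ is nef, then $\chi_D(T)=K_X.c_1(T)=0$. So $T$ is a quotient of $F$ in $\cp_{\sigma(D)}$ which violates (\ref{hor}). Conclude by Serre duality.
\end{proof}

\begin{prop}\label{ell}
Let $X\ra\p^1$ be a relatively minimal rational elliptic surface. If (\ref{hor}) holds, then $(\sigma(D),v)$ is Tate.
\end{prop}
\begin{proof}
Let $f$ be the fiber class, so that $-K_X$ is a positive rational multiple of $f$. We use induction on $L$, for all $\chi$ and $D$ at once. Then all classes $w\prec v$ are Tate, and Proposition \ref{wc} allows us to refine the weight.

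\emph{Step 1: the transform.} After a twist, $D=-cH$ with $H$ integral and ample and $c>0$. For $c'$ near $c$, the divisor
\[D'=-c'H+(c'-c)\frac{H.L}{f.L}f\]
gives a weight equivalent to a refinement of $\sigma(D)$. So (\ref{hor}) still holds, and we may replace $D$ by $D'$. Choose $c'=b/(a\,H.f)$ with $a>0$ and with $b$ a prime not dividing $a\,H.f$. On sheaves supported on fibers we now have $\chi_D=\chi-c'\deg_H$.

We use \cite[Section 4.2, Lemma 5.1 and Theorem 5.3]{bri}. There is a relatively minimal elliptic surface $Y\ra\p^1$ which is a fine moduli space of $H$-stable sheaves $P_y$ of class $(0,af,b)$, and $P_y\otimes K_X\cong P_y$. The universal sheaf is supported on $X\times_{\p^1}Y$. Shifted by $[1]$, it defines an equivalence $\Psi:D^b(Y)\ra D^b(X)$ with
\[\Psi(\mo_y)=P_y[1],\qquad\Psi(Q_x)=\mo_x.\]
Here the $Q_x$ form a flat family of sheaves supported on fibers of $Y$. On a general fiber they run through the stable bundles of a fixed rank and degree.

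The plurigenera and the sum of the odd Betti numbers are derived invariants \cite[Chapters 5 and 6]{huy}. So $Y$ is rational by Castelnuovo's criterion, and all its ample divisors are admissible. We denote its fiber class by $f$ too.

Put $\hat v=\Psi^{-1}v$, a class of rank $a\,f.L>0$. Bars now refer to $\hat v$. Let $\ma$ be the category of sheaves $E$ on $Y$ such that $\Psi E$ has torsion cohomology, that is, $R\Hom(Q_x,E)=0$ for general $x$. By Atiyah's classification, this says that $E$ restricts on a general fiber to zero or to a semistable bundle with the slope of $Q_x$. Since $\chi(Q_x,\hat v)=0$, we get $\ma=\cp_{\od_f}$. We need two facts.

(i) \emph{If $E\in\ma$ and $\Hom(Q_x,E)=0$ for all $x$, then $\Psi E$ is a pure 1-dimensional sheaf or zero, and $\Hom(\Psi E,P_y)=0$ for all $y$.} Indeed $\Hom(\mo_x,\Psi E[i])=\Ext^i(Q_x,E)$ vanishes for $i\neq1,2$. So $\Psi E$ is locally a complex of free modules in degrees $-1$ and $0$. Its differential is generically bijective, hence injective. Finally $\Hom(\Psi E,P_y)=\Hom(E,\mo_y[-1])=0$.

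(ii) \emph{If $F$ is a torsion sheaf on $X$ with $\Hom(F,P_y)=\Hom(P_y,F)=0$ for all $y$, then $\Psi^{-1}F$ is a vector bundle in $\ma$ of rank $a\,f.c_1(F)$.} Indeed $\Hom(\Psi^{-1}F,\mo_y[i])=\Ext^{i+1}(F,P_y)$ vanishes for $i\neq0$, by Serre duality. In particular such an $F$ is zero if it is supported on fibers.

\emph{Step 2: a polarization on $Y$.} The function $\chi_D\circ\Psi$ vanishes on $\mo_y$ and on $\hat v$. So it equals $\od_A$ for a $\bq$-divisor $A$ on $Y$. Let $\Gamma$ be an integral curve in a fiber of $Y$, and let $E$ be a very negative twist of $\mo_\Gamma$. The $Q_x$ are bounded, so (i) applies. Thus $T=\Psi E$ is a nonzero pure sheaf on a fiber, with $\chi_D(T)=A.\Gamma$.

Suppose $\chi_D(T)\leq0$. Then $T$ has an $H$-stable quotient $T'$ of slope $\leq c'$, and $\Hom(T',P_y)=0$ for all $y$ by (i). A nonzero map $P_y\ra T'$ would be an isomorphism, so $\Hom(P_y,T')=0$ too. This contradicts (ii). Hence $A$ is relatively ample. After adding a multiple of $f$, it is ample, and $\chi_D(\Psi E)=\od_A(E)$ still holds for $E\in\ma$.

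Let $E\in\ma$ be torsion free. Let $E'\subset E$ lie in $\ma$, and let $E''$ be its saturation. Then $E''$ and $E/E''$ are torsion free objects of $\ma$, so (i) gives
\begin{equation}\label{sat}
\Psi E''\subset\Psi E,\qquad\od_A(E')\leq\od_A(E'')=\chi_D(\Psi E'').
\end{equation}

\emph{Step 3: comparison of stability.} Each $P_y$ is a simple object of $\cp_{\sigma(D)}$ whose class is not $\preceq v$, by (\ref{hor}). So (ii) applies to every $F\in\cp_{\sigma(D)}(v)$. By (\ref{sat}) the bundle $\Psi^{-1}F$ is $(\od_f,\od_A)$-semistable. By (ii) and (\ref{sat}), the subobjects of $F$ correspond to the saturated subsheaves of $\Psi^{-1}F$ on which both degrees vanish.

Conversely, let $E$ be torsion free of class $\hat v$ and $(\od_f,\od_A)$-semistable. Then $F=\Psi E$ is a pure sheaf by (i). Suppose it is not semistable. Divide $F$ by the largest subsheaf on which $\chi_D$ is maximal. We get a quotient $F_1\neq0$ all of whose nonzero subsheaves have $\chi_D<0$. So $\Hom(P_y,F_1)=0$, and $\Hom(F_1,P_y)=0$ by (i). By (ii), $E_1=\Psi^{-1}F_1$ is a bundle in $\ma$. The image $E'$ of the nonzero map $E\ra E_1$ lies in $\ma$, and $\od_A(E')\geq0$ as $E$ is semistable. But (\ref{sat}) for $E'\subset E_1$ gives $\od_A(E')<0$. So $F$ is semistable.

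Hence $\Psi$ makes $((\od_f,\od_A,\oc),\hat v)$ equivalent to $(\sigma(D)*(\oc\circ\Psi^{-1}),v)$. The first pair is equivalent to $(\gamma(f+\epsilon A,0),\hat v)$ by Lemma \ref{walls}, so it is Tate by Theorem \ref{pos}. Proposition \ref{wc} finishes the proof.
\end{proof}

\begin{coro}\label{semi}
If $-K_X$ is semiample and (\ref{hor}) holds, then $(\sigma(D),v)$ is Tate.
\end{coro}
\begin{proof}
If $K_X^2=0$, a multiple of $-K_X$ defines a relatively minimal elliptic fibration. If $K_X^2>0$, then $X$ is a weak del Pezzo surface. Resolving the base points of a general anticanonical pencil gives a relatively minimal rational elliptic surface. By Lemma \ref{pull}, each blow-up replaces $(\sigma(D),v)$ by the equivalent pair $(\sigma(\phi^*D+\frac12C),L\phi^*v)$, and (\ref{hor}) is preserved. Apply Proposition \ref{ell}.
\end{proof}

To reach all $K_X$-negative line bundles we need one more observation.

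\begin{lemma}\label{dp}
If $L$ is $K_X$-negative and $g_L\geq1$, then $X$ is a del Pezzo surface.
\end{lemma}
\begin{proof}
Write $K=K_X$. We have $\chi(L+K)=g_L\geq1$ and $h^2(L+K)=0$, so $L+K$ is effective.

Suppose $K^2<0$. Let $B$ be effective with $\chi(B)\geq1$ and $-K.B\geq2$. We claim that there is an integral curve $\Gamma$ with $-K.\Gamma\leq1$ such that $B-\Gamma$ is effective and $\chi(B-\Gamma)\geq1$. If $B$ is not nef, take $\Gamma$ with $B.\Gamma<0$. Then $\Gamma\leq B$ and $\Gamma^2<0$, so $-K.\Gamma\leq1$. Moreover $\chi(B-\Gamma)=\chi(B)-B.\Gamma-1+p_a(\Gamma)\geq\chi(B)$. If $B$ is nef, take a $(-1)$-curve $\Gamma$ with $m=B.\Gamma$ minimal. The $K$-negative extremal rays are spanned by $(-1)$-curves, so $B+mK$ is nef by the cone theorem. Hence $B^2\geq-mK.B$ and $h^0(B)\geq\chi(B)\geq m+2$. Subtracting $\Gamma$ lowers $h^0$ and $\chi$ by at most $m+1$. This proves the claim.

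Start from $B=L+K$, for which $-K.B>-K^2\geq1$, and repeat this step until $-K.B\leq1$. The number $-K.B$ drops by at most 1 each time. So we meet an effective $B\leq L+K$ with $\chi(B)\geq1$ and $K.B=K^2$. Put $L'=B-K$. Then $\chi(L')=\chi(B)\geq1$ and $h^2(L')=h^0(2K-B)=0$. Hence $0<L'\leq L$ and $K.L'=0$, a contradiction.

So $K^2\geq0$, and $-K$ is effective by Riemann--Roch. Since $-K\leq L$, all components of an anticanonical curve have negative $K$-degree. Hence $-K$ is nef and $K^2>0$. An integral curve $\Gamma$ with $K.\Gamma=0$ would have $\Gamma^2=-2$, so that $\chi(-K-\Gamma)=K^2>0$ and $h^2(-K-\Gamma)=0$. Then $\Gamma\leq-K\leq L$, which is excluded. So $-K$ is ample.
\end{proof}

\begin{prop}\label{neg}
If $L$ is $K_X$-negative, then $(\sigma(D),v)$ is Tate for all $\chi$ and $D$.
\end{prop}
\begin{proof}
Use induction on the Picard number and then on $L$. By Lemma \ref{good} and Proposition \ref{wc}, it suffices to treat one $D$ with $D.L=-\chi$. If $X$ is del Pezzo, Corollary \ref{semi} applies. If $X$ is a Hirzebruch surface with a section of square $\leq-2$, this section is not $\leq L$. So $L$ is a multiple of the fiber, and either there are no semistable sheaves or Lemma \ref{base}~(2) applies.

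In the remaining case the Picard number is at least 3, and $g_L\leq0$ by Lemma \ref{dp}. There is a $(-1)$-curve $C$ with $L.C\leq0$. Otherwise $L$ would be nef, since an integral curve of negative $L$-degree is $\leq L$ and hence a $(-1)$-curve. Then $L+K_X$ would be nef by the cone theorem, giving $g_L\geq1$.

If $L$ is a multiple of $C$, the only possible semistable sheaf is a sum of copies of one $\mo_C(j)$, and Lemma \ref{base}~(1) applies. If not, choose $D$ with $D.C=-\frac12$. By Lemma \ref{orth} there are no semistable sheaves unless $L.C=0$. In that case let $\phi:X\ra Y$ contract $C$. Then $L=\phi^*L_Y$ with $L_Y$ $K_Y$-negative, and $D=\phi^*D_Y+\frac12C$. Conclude by Lemma \ref{pull} and induction.
\end{proof}

\begin{thm}\label{main}
(1) Assume that $L$ is $K_X$-negative, or that $-K_X$ is semiample and $K_X.L<0$. If $(L,\chi)$ is primitive and $M^{ss}(L,\chi)=M(L,\chi)$, then $[M(L,\chi)]=\sum_ib_{2i}(M(L,\chi))\bl^i$ in $K_0(\Var_\bc)$.

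(2) If $L$ is $K_X$-negative, then $[\mm^{ss}(L,\chi)]\in\bz[\bl^{\pm1},(\bl^i-1)^{-1}:i\geq1]$ for every $\chi$.
\end{thm}
\begin{proof}
If $L$ is $K_X$-negative, all classes $w\preceq v$ are Tate by Proposition \ref{neg}. In the other case of (1), the only nonzero class $\preceq v$ is $v$. So (\ref{hor}) holds and Corollary \ref{semi} applies. Now use Proposition \ref{unfr}.
\end{proof}

\begin{coro}\label{hilb}
Let $M=M(L,\chi)$ be as in Theorem \ref{main}~(1), and let $0\leq 2n\leq L^2+1$. Then in $K_0(\Var_\bc)$
\[[M]-\bl^{L^2+1-2n}[Hilb^{[n]}(X)]=\sum_i\big(b_{2i}(M)-b_{2i}(Hilb^{[n]}(X))\big)\bl^{L^2+1-i}.\]
For larger $n$ the same holds after multiplying through by $\bl^{2n-L^2-1}$.
\end{coro}
\begin{proof}
The two spaces are smooth and projective, of pure dimensions $L^2+1$ and $2n$. Apply Theorem \ref{main}, the rank 1 case of Theorem \ref{pos} and Poincar\'e duality.
\end{proof}

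\begin{coro}\label{chi}
Let $X$ be a polarized del Pezzo surface and let $L$ be ample. If $(L,\chi)$ and $(L,\chi')$ are primitive and admit no strictly semistable sheaves, then $[M(L,\chi)]=[M(L,\chi')]$ in $K_0(\Var_\bc)$.
\end{coro}
\begin{proof}
The two spaces have the same Betti numbers, by \cite[Theorem 0.1]{ms} for toric $X$ and by \cite[Theorem 1.4]{y2} in general.
\end{proof}

\section{The case $X=\p^2$.}
Let $H$ be the class of a line. For $d\geq3$, Woolf \cite{woo} showed that $M^{ss}(dH,\chi)$ and $M^{ss}(dH,\chi')$ are isomorphic only if $\chi\equiv\pm\chi'\pmod d$. In the coprime case no motivic measure distinguishes them.

\begin{thm}\label{proj}
Let $\chi$ be coprime to $d>0$. The following hold in $K_0(\Var_\bc)$.

(1) $[M(dH,\chi)]$ is a polynomial in $\bl$ which does not depend on $\chi$.

(2) It is divisible by $[\p^{3d-1}]$.

(3) For $d\geq5$ and $n=\frac{d(d-1)}2+1$,
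\[[M(dH,\chi)]=\bl^{d-1}[Hilb^{[n]}(\p^2)]-3\,\bl^{d^2-d+2}-12\,\bl^{d^2-d+1}+R_d(\bl),\]
where $R_d\in\bz[t]$ has degree at most $d^2-d$ and depends only on $d$.
\end{thm}
\begin{proof}
Part (1) is Theorem \ref{main} with Corollary \ref{chi}. The polynomial $\sum_i b_{2i}t^i$ is divisible by $1+t+\cdots+t^{3d-1}$ by \cite[Theorem 1.3]{gw}, which gives (2). By \cite[Theorem 1.1]{y3}, the difference $b_{2i}(M(dH,\chi))-b_{2i}(Hilb^{[n]}(\p^2))$ is $0$ for $i\leq d-2$, is $-3$ for $i=d-1$, and is $-12$ for $i=d$. So (3) follows from Corollary \ref{hilb}.
\end{proof}

\section*{Appendix.}
\appendix
\section{The proof of Lemma \ref{fin}.}
We keep the notation of Section 4, and $u\geq-\frac12$ throughout. Let $\ma=\cp_{\od_{H_0}}$, and let $\vartheta_u=\oc+u\,\od_A$ be the second component of $\theta^u$. Let $\ma^\circ\subset\ma$ consist of the sheaves which receive no nonzero map from any $\mo_x$ or $\mo_C$. It is closed under extensions and under subobjects in $\ma$. The function $\vartheta_u$ is positive on $\mo_x$ and on all nonzero quotients of $\mo_C$. So $\theta^u$-semistable sheaves lie in $\ma^\circ$.

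\emph{Step 1: numerical bounds.} In case (B) let $B$ be the multiple of $H_0$ with $B.H_0=\deg_{H_0}(v)/r$. In case (R) let $B=0$. For $w$ with $\od_{H_0}(w)=0$ put
\[\xi(w)=c_1(w)-r(w)B\in H_0^\perp,\qquad q(w)=r(w)B^2-2\,\mathrm{ch}_2(w).\]
Both are additive, $\xi(w)^2\leq0$, and $\Delta(w)=r(w)q(w)+\xi(w)^2$. In case (B) the space $H_0^\perp$ is negative definite. In case (R) we have $\xi=\deg_A\cdot\,C$, and Riemann--Roch gives
\begin{equation}\label{rr}
\vartheta_u=(1+u)\,\od_A-\tfrac12\overline q.
\end{equation}

Let $E\in\ma^\circ$, with torsion subsheaf $T$. Then $T$ is pure and supported on contracted curves. Refine its Harder--Narasimhan filtration to one with stable factors $\mo_C(j)$. The first factor has the largest $j$, so all $j\leq-1$. For these factors $q(\mo_C(j))=-2(j+1)-K_X.C\geq-j$.

Next take the Harder--Narasimhan filtration of $E/T$ in $\ma$ for the $A$-slope, with torsion free factors $E_1,E_2,\dots$. Each $E_i$ is $(\od_{H_0},\od_A)$-semistable, with bars taken for its own class. By Lemma \ref{walls} this is the same as slope semistability for an ample divisor depending only on that class. Bogomolov's inequality gives
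\begin{equation}\label{bog}
r(E_i)\,q(E_i)\geq-\xi(E_i)^2\geq0.
\end{equation}
Hence $q\geq0$ on $\ma^\circ$. Bounds on $r(E)$ and $q(E)$ bound the number of factors, the integers $j$, and all $q(E_i)$ and $\xi(E_i)^2$.

By (\ref{bog}) and the Cauchy--Schwarz inequality, $\Delta(E/T)\geq0$. If $E$ has class $v$, then (\ref{drop}) gives $\delta(v)\geq\delta(E/T)\geq-r^2$.

\emph{Step 2: the walls.} Let $\Sigma$ be the set of classes of subobjects $E'\subset E$ in $\ma$, where $E\in\ma^\circ$ has class $v$ and $E/E'\in\ma^\circ$. Any other subobject of $E$ in $\ma$ can be enlarged to one of these, by successively adding images of $\mo_x$ or $\mo_C$ in the quotient. Each such step strictly increases $\vartheta_u$. So the $\theta^u$-semistable sheaves of class $v$ and their subobjects are determined by the signs of $\vartheta_u$ on $\Sigma$. The same holds for the weights in Lemma \ref{fin}~(3), since they too are positive on these images.

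On $\Sigma$ we have $0\leq r(w)\leq r$ and $0\leq q(w)\leq q(v)$. In case (B), Step 1 shows that $\Sigma$ is finite. In case (R) a class in $\Sigma$ is determined by its rank, $q$ and $\deg_A$. By (\ref{rr}), outside a finite subset of $\Sigma$ the number $\vartheta_u(w)$ is nonzero and has the sign of $\od_A(w)$, for all $u\geq-\frac12$. This proves (2) and (3).

\emph{Step 3: boundedness and openness.} We claim that for semistable $E$ of class $v$, the factors in Step 1 have only finitely many possible classes. In case (B) this follows from Step 1. In case (R) it remains to bound the numbers $\deg_A(E_i)$. The preimage of $E_1$ in $E$ has $\vartheta_u\leq0$, so (\ref{rr}) bounds $\deg_A(E_1)$ from above. The slopes of the $E_i$ decrease and the sum of their degrees is bounded. This proves the claim.

For each of these classes, the possible factors are sheaves $\mo_C(j)$, or the slope semistable sheaves for a fixed ample divisor. Their iterated extensions of class $v$ form a bounded constructible set. This set lies in $\ma^\circ$ and contains all semistable sheaves of class $v$. On subsheaves of its members $\deg_A$ is bounded above. So by Step 2 only finitely many classes in $\Sigma$ can destabilize a member. Hence the semistable sheaves form a bounded constructible set.

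\emph{Step 4: vanishing of $\Ext^2$.} Let $E,E'$ be semistable, and let $I$ be the image of a map $E\ra E'\otimes K_X$. Then $\theta^u(I)\geq0$ and $\theta^u(I\otimes K_X^{-1})\leq0$. The first components give $0\leq\od_{H_0}(I)\leq r(I)\,K_X.H_0$. So $I$ is torsion, supported on contracted curves and points. The second components then give $0\leq\vartheta_u(I)\leq K_X.c_1(I)$. As $K_X.C<0$, this forces $c_1(I)=0$ and $\chi(I)=0$, so $I=0$. By Serre duality $(\theta^u,v)$ is good. This completes the proof of (1). \qed

\end{document}
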